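\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tame}{Tame}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Fix}{Fix}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{\textbf{On the acylindrical actions of the tame automorphism groups of $\SL_2(\bbC)$ and $\bbC^3$}}
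\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a criterion that produces acylindrical actions from an action with algebraic stabilisers on a non locally finite $2$-complex.

We apply it to the tame automorphism group $G$ of $\SL_2(\bbC)$ or of $\bbC^3$. The graph of infinite algebraic subgroups of $G$ is shown to be hyperbolic, and its loxodromic elements are exactly the generalised loxodromic elements of $G$. We characterise these elements algebraically and describe the subgroups containing none of them. We also construct a sequence of acylindrical actions such that every acylindrical action of $G$ is dominated by one of them, and show that no single action suffices.
\end{abstract}

Actions on hyperbolic spaces are now a standard tool for studying groups of birational transformations. In dimension two they give the non-simplicity of the Cremona group \cite{CL} and the acylindrical hyperbolicity of $\Aut(\bbC^2)$ \cite{MO}. There one also knows which elements are responsible: Shepherd-Barron \cite{SB} determined the loxodromic Cremona transformations to which the small cancellation method of \cite{CL} applies.

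In dimension three, two groups come with a good geometric model. Bisi--Furter--Lamy \cite{BFL} constructed a hyperbolic CAT(0) square complex for the tame automorphism group $\Tame(\SL_2)$ of the quadric $x_1x_4-x_2x_3=1$, and Martin \cite{Ma1} used it to prove that this group is acylindrically hyperbolic. Lamy--Przytycki \cite{LP1} then proved the same for $\Tame(\bbC^3)$, using a hyperbolic triangle complex. Both proofs exhibit particular elements satisfying the WPD condition.

In this article we find all such elements, and describe all acylindrical actions of the two groups up to domination. Recall that an element of a group is \emph{generalised loxodromic} if it is loxodromic for some acylindrical action on a hyperbolic space. Equivalently, it is a loxodromic WPD element for some action on a hyperbolic space \cite[Theorem 1.4]{Os}. An action on a graph $Y$ \emph{dominates} an action on $S$ if there is a coarsely equivariant, coarsely Lipschitz map $Y\to S$. An acylindrical action is \emph{universal} if every generalised loxodromic element is loxodromic for it. It is \emph{largest} if it is cobounded and dominates all cobounded acylindrical actions \cite{ABO}.

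The known complexes do not answer these questions, for two reasons. Their vertex stabilisers contain generalised loxodromic elements, so some vertices must be blown up. Moreover, some large subgroups fix unbounded sets, which must be coned off. The following criterion handles the second point. We call an action \emph{acylindrical modulo finite subgroups} if for every $r$ there are $R,N$ such that, for any two points at distance at least $R$, the elements moving both by at most $r$ lie in $N$ cosets of finite subgroups.

\begin{thmA}
Let $G$ be a group of automorphisms of a complex affine variety. Let $G$ act on a contractible square complex $Z$ satisfying a linear isoperimetric inequality, preserving an orientation of the squares and with almost algebraic stabilisers (Definition \ref{def:aa}). For $n\in\bbN\cup\{\infty\}$, let $Y_n$ be the graph obtained by coning off the quasi-fixed sets of the subgroups of order greater than $n$ (of the infinite subgroups if $n=\infty$).

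Then $Y_n$ is hyperbolic. The action on $Y_n$ is acylindrical for finite $n$, and acylindrical modulo finite subgroups for $n=\infty$.
\end{thmA}

In the next three theorems, $G$ is $\Tame(\SL_2)$ or $\Tame(\bbC^3)$. The space $Y_\infty$ turns out to have an intrinsic model. Let $\cA$ be the graph whose vertices are the infinite algebraic subgroups of $G$, two being adjacent when one contains the other. The group $G$ acts on $\cA$ by conjugation.

\begin{thmB}
The graph $\cA$ is connected, unbounded and hyperbolic. The action of $G$ on $\cA$ is acylindrical modulo finite subgroups, and every finitely generated subgroup of $G$ acts acylindrically. An element of $G$ is generalised loxodromic if and only if it is loxodromic on $\cA$.
\end{thmB}

Let $E\le G$ be the stabiliser of the algebra $\bbC[x_1,x_2]$. Let $M\le G$ consist of the elements that preserve $\bbC x_1$ (for $\bbC^3$, the space $\bbC+\bbC x_1$) and are affine in $x_2,x_3$ with coefficients in $\bbC(x_1)$.

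\begin{thmC}
Every subgroup $H$ of $G$ satisfies exactly one of the following:
\begin{itemize}
\item[$1)$] $H$ contains a generalised loxodromic element of $G$. In this case $H$ is virtually cyclic or acylindrically hyperbolic.
\item[$2)$] $H$ is locally finite, or has a finite index subgroup which normalises a non-trivial connected algebraic subgroup of $G$ or is conjugate into $M$.
\end{itemize}
An element $g\in G$ is generalised loxodromic if and only if no power $g^k$, $k\ge1$, normalises an uncountable abelian subgroup.

For $G=\Tame(\SL_2)$, case $2)$ holds if and only if $H$ is locally finite or has a finite index subgroup conjugate into $\mathrm O_4(\bbC)$, $E$, $M$, or the centraliser of a one-dimensional subtorus of the diagonal torus of $\mathrm O_4(\bbC)$.
\end{thmC}

\begin{thmD}
The group $G$ has cobounded acylindrical actions on hyperbolic graphs $Y_1,Y_2,\dots$ such that every acylindrical action of $G$ on a hyperbolic space is dominated by one of them.

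A set of generalised loxodromic elements is loxodromic for a common acylindrical action if and only if the finite subgroups normalised by positive powers of its elements have bounded order. The group $G$ has neither a universal nor a largest acylindrical action.
\end{thmD}

Several ideas come from earlier work. Reducing coarse stabilisers to stabilisers of pairs of points by means of checkpoints is the method of \cite{Ma1}; see \cite{Ma2,Ge} for cube complexes. Martin--Przytycki \cite{MP} coned off fixed trees to obtain acylindrical actions of Artin groups. The map from a link to a tree that we use for the blow-up appears in \cite{BFL,LP1}. Unbounded torsion is the obstruction to a universal action in Abbott's example \cite{Ab}, and to acylindricity for the tree of $\Aut(\bbC^2)$ \cite{LL}. Our arguments rely on the two complexes above, and do not treat the full automorphism groups or positive characteristic.

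Section 1 constructs checkpoints and fixed points from the isoperimetric inequality. Section 2 proves Theorem A and studies the subgroups without loxodromic elements. Section 3 performs the blow-up and proves Theorems B, C and D.

\section{Checkpoints via fillings}

In Sections 1 and 2, $Z$ is a contractible square complex with simplicial $1$-skeleton, and $G$ acts on $Z$ preserving an orientation of the squares. We assume that every edge loop of length $\ell$ has area at most $C\ell$, for some integer $C\ge1$. The $1$-skeleton, with its metric $d$, is then $\delta$-hyperbolic for some $\delta$ \cite[III.H.2.9]{BH}.

Let $\Omega$ be the set of squares. Chains are integral, and $\|\cdot\|$ is the $\ell^1$-norm. Since $H_1(Z)=H_2(Z)=0$, every $1$-cycle $\omega$ bounds a unique $2$-chain $\Fill(\omega)$, and $\|\Fill(\omega)\|\le C\|\omega\|$.

We write $S_r(x,y)$ for the set of elements moving both $x$ and $y$ by at most $r$. By thinness of quadrilaterals, such elements move every vertex of a geodesic $[x,y]$ by at most $3r+4\delta$. We also use Neumann's lemma \cite{Ne}: if a group is covered by $m$ cosets of subgroups, then one of these subgroups has index at most $m$.

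\subsection{Fixed paths and checkpoints}

\begin{lem}[fixed paths]\label{lem:path}
For all vertices $x,y$, a finite index subgroup of $G_x\cap G_y$ fixes pointwise an embedded path from $x$ to $y$.
\end{lem}

\begin{proof}
Let $\gamma$ be a geodesic from $x$ to $y$, and put $F(h)=\Fill(h\gamma-\gamma)$ for $h\in G_x\cap G_y$. The formula $\xi\mapsto h\xi+F(h)$ defines an isometric action on $\ell^2(\Omega)$ with bounded orbits. Let $\xi$ be a fixed point. Since $F(h)$ is integral, the finitely supported chain $\Phi=\lfloor\xi+\frac12\rfloor$ is also fixed. Hence the $1$-chain $\gamma+\partial\Phi$ is invariant under $G_x\cap G_y$. Its boundary is $y-x$, so its finite support contains a path from $x$ to $y$.
\end{proof}

\begin{prop}[checkpoints]\label{prop:check}
For every $r$ there are $R,N$ with the following property. If $d(x,y)\ge R$, there is a set $\Sigma_x$ of at most $N$ vertices, all within distance $N$ of $x$, such that $h\Sigma_x\cap\Sigma_x\ne\emptyset$ for every $h\in S_r(x,y)$.
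\end{prop}

\begin{proof}
Put $k_0=1280C$. We will choose $R$ large in terms of $C$ and $r$. After replacing $r$ by $3r+4\delta$, we may assume that $d(x,y)=R$. Let $\gamma$ be a geodesic from $x$ to $y$, and let $S=S_r(x,y)$. For $h\in G$ choose geodesics $\alpha_h$ from $x$ to $hx$ and $\beta_h$ from $y$ to $hy$, and set
\[F(h)=\Fill(h\gamma-\gamma+\alpha_h-\beta_h).\]
If $R\ge(k_0+1)r$, then $\|F(h)\|\le4CR$ for $h\in S^{k_0+1}$. By uniqueness of fillings, for $h\in S$ and $h'\in S^{k_0}$ we have
\[\|F(hh')-F(h)-hF(h')\|\le\theta^2,\qquad\text{where }\theta^2=4C(k_0+1)r.\]

\emph{An almost fixed point.} Let $e(h)$ be the indicator function of $\{(\tau,j)\in\Omega\times\bbZ: j\le F(h)(\tau)\}$. It lies in the affine Hilbert space $e(1)+\ell^2(\Omega\times\bbZ)$, and $|e(h)-e(h')|^2=\|F(h)-F(h')\|$. The permutation $(\tau,j)\mapsto(h\tau,j+F(h)(h\tau))$ induces an isometry $\hat h$ of this space. We have $\hat he(1)=e(h)$, and $|\hat he(h')-e(hh')|\le\theta$ for $h,h'$ as above.

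Let $\rho_k$ and $o_k$ be the circumradius and circumcentre of $e(S^k)$. The numbers $\rho_1^2\le\dots\le\rho_{k_0+1}^2$ are at most $4CR$, so $\rho_{k+1}^2-\rho_k^2\le4CR/k_0$ for some $k\le k_0$. By the parallelogram law, every point $\xi$ satisfies
\[\sup_{h'\in S^k}|\xi-e(h')|^2\ge\rho_k^2+\tfrac12|\xi-o_k|^2.\]
Take $\xi=\hat h^{-1}o_{k+1}$ with $h\in S$. For $R$ large we obtain
\[|o_{k+1}-\hat ho_k|^2\le2\big((\rho_{k+1}+\theta)^2-\rho_k^2\big)\le10CR/k_0.\]
This includes $h=1$. So $o=o_k$ satisfies $|\hat ho-o|^2\le R/32$ for all $h\in S$, and $|o-e(1)|^2\le4CR$.

\emph{The checkpoints.} Let $\Omega_0$ be the set of squares $\tau$ such that $o$ and $e(1)$ differ by at least $\frac14$ at some $(\tau,j)$. Then $|\Omega_0|\le64CR$. Let $\Sigma_x$ consist of those vertices of $\gamma$ and of the squares of $\Omega_0$ that lie within distance $R+r$ of $x$.

Fix $h\in S$ and write $F(h)=F_1+F_2+F_3$, with $F_1$ supported on $\Omega_0$, $F_2$ on $h\Omega_0$, and $F_3$ outside both. If $\tau$ is in the support of $F_3$, then $e(h)$ and $e(1)$ differ by $1$ at some $(\tau,j)$. Hence $\hat ho$ and $o$ differ there by more than $\frac12$. So the support of $F_3$ has at most $R/8$ squares.

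An edge has \emph{level} $i$ if its endpoints are at distances $i$ and $i+1$ from $x$. The chains $\alpha_h,\beta_h,\partial F_3$ involve at most $2r+R/2<R$ levels. Choose a level $i<R$ that they do not involve. Since
\[(\gamma+\partial F_1)-(h\gamma-\partial F_2)=\alpha_h-\beta_h-\partial F_3,\]
the two chains on the left agree on the edges of level $i$. Orient these edges away from $x$. Their coefficients sum to $1$ in $\gamma$ and to $0$ in any boundary. So the two chains share an edge of level $i$, whose endpoints lie in $\Sigma_x\cap h\Sigma_x$.
\end{proof}

Applying this at both ends, and using Neumann's lemma, we obtain:

\begin{cor}\label{cor:check}
Let $d(x,y)\ge R$, and call the groups $G_{x'}\cap G_{y'}$, with $x'\in\Sigma_x$ and $y'\in\Sigma_y$, the \emph{checkpoint stabilisers}. There are at most $N^2$ of them, and $S_r(x,y)$ is covered by $N^4$ of their left cosets. Every subgroup contained in $S_r(x,y)$ meets one of them in a subgroup of index at most $N^4$.\qed
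\end{cor}

\subsection{Subgroups with bounded orbits}

The next result replaces the fixed point theorem for CAT(0) spaces.

\begin{prop}\label{prop:fixed}
A subgroup $H\le G$ with bounded orbits has a finite index subgroup fixing a vertex.
\end{prop}

\begin{proof}
Fix a vertex $x$. For $g,g'\in H$ choose a geodesic $\beta(g,g')$ from $gx$ to $g'x$, equivariantly under $H$. Put
\[\Delta(g,g',g'')=\Fill\big(\beta(g,g')+\beta(g',g'')-\beta(g,g'')\big).\]
Let $\Sigma(g,g',g'')$ be the set of vertices of $\beta(g,g')$ and of the support of $\Delta(g,g',g'')$. These norms and cardinalities are uniformly bounded.

\emph{Claim. For every sequence $(g_i)_{i\ge0}$ in $H$ there is a vertex $z$ such that, for every $i$, there are $k>j>i$ with $z\in\Sigma(g_i,g_j,g_k)$.}

Write $\beta_{ij}$ and $\Delta_{ijk}$ for the corresponding chains. We take limits coefficientwise along a non-principal ultrafilter on $\bbN$. A limit of chains of bounded norm is again a finite chain. Uniqueness of fillings gives $\Delta_{ijk}=\Delta_{ijl}+\Delta_{jkl}-\Delta_{ikl}$. So the chains $\Delta_{ij}=\lim_l\Delta_{ijl}$ satisfy $\Delta_{ijk}=\Delta_{ij}+\Delta_{jk}-\Delta_{ik}$.

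The chains $\beta'_{ij}=\beta_{ij}-\partial\Delta_{ij}$ therefore satisfy $\beta'_{ij}+\beta'_{jk}=\beta'_{ik}$. Setting $\beta'_i=\lim_k\beta'_{ik}$, we get $\beta'_{ij}=\beta'_i-\beta'_j$. Taking boundaries, the $0$-chain $g_ix+\partial\beta'_i$ does not depend on $i$. Its coefficients sum to $1$, and any vertex $z$ of its support proves the claim.

Suppose now that all $H$-orbits of vertices are infinite. By Neumann's lemma, $H$ is not covered by finitely many of the sets $\{h:hz=z'\}$. The ultrafilters on $H$ containing none of these sets thus form a non-empty closed subsemigroup of the Stone--\v Cech compactification of $H$. It contains an idempotent $\fp$ \cite[Theorem 2.5]{HS}.

We use the Galvin--Glazer construction. For $W\in\fp$, the set $W^*=\{a\in W:a^{-1}W\in\fp\}$ lies in $\fp$, and $a^{-1}W^*\in\fp$ for all $a\in W^*$ \cite[Lemma 4.14]{HS}. Start with $g_0=1$. Given $g_0,\dots,g_m$, we will prescribe a set $W_m\in\fp$ and choose
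\[g_m^{-1}g_{m+1}\in W_m^*\cap\bigcap_{i<m}(g_i^{-1}g_m)^{-1}W_i^*.\]
Then $g_i^{-1}g_j\in W_i^*$ for all $i<j$.

Let $\Sigma_\infty$ be the set of vertices $z$ such that, for $\fp$-almost all $a$, we have $z\in\Sigma(1,a,ab)$ for $\fp$-almost all $b$. It is finite. Put $\Lambda_m=\bigcup_{0<j<k<m}\Sigma(g_0,g_j,g_k)$. Let $W_m$ be the set of $a\in H$ such that:
\begin{itemize}
\item[(i)] $g_ma\Sigma_\infty$ is disjoint from $\Lambda_{m+1}$;
\item[(ii)] $\Sigma(g_m,g_ma,g_mab)$ is disjoint from $\Lambda_m$ for $\fp$-almost all $b$;
\item[(iii)] $\Sigma(g_i,g_m,g_ma)$ is disjoint from $\Lambda_i$ for all $i<m$.
\end{itemize}
Each condition holds for $\fp$-almost all $a$. For (i) this is the choice of $\fp$. For (ii) it follows from (i) at step $m-1$, and for (iii) from (ii) at step $i$.

By (iii), $\Sigma(g_i,g_j,g_k)$ is disjoint from $\Lambda_i$ whenever $i<j<k$. But the vertex $z$ of the claim lies in $\Lambda_i$ for large $i$, a contradiction.
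\end{proof}

\section{A criterion for acylindricity via coning off}

\subsection{Almost algebraic stabilisers}

From now on $G\le\Aut(V)$ for a complex affine variety $V$. An \emph{algebraic subgroup} of $G$ is a subgroup of $G$ which is closed in $\Aut(V)$ and of bounded degree. It is a linear algebraic group, and has no proper finite index subgroup if it is connected.

\begin{definition}\label{def:aa}
The action on $Z$ has \emph{almost algebraic stabilisers} if edge stabilisers are infinite, finite subgroups of $G$ embed in $\GL_4(\bbC)$, and there are an integer $D$ and a non-algebraic subgroup $U\le G$ without proper finite index subgroups such that:
\begin{itemize}
\item every vertex is fixed by at most one conjugate of $U$;
\item if $d(x,y)\ge6$, then either $G_x\cap G_y$ is algebraic of dimension at most $D$, or some conjugate of $U$ fixes a vertex within distance $3$ of $x$ and a vertex within distance $3$ of $y$.
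\end{itemize}
\end{definition}

We assume this for the rest of the section. By Jordan's theorem there is $J$ such that every finite subgroup of $G$ has an abelian normal subgroup of rank at most $4$ and index at most $J$.

Fix $\kappa=\kappa(\delta)$ such that any two points of $Z\cup\partial Z$ are joined by a $(1,\kappa)$-quasi-geodesic. We call these \emph{almost geodesics}, and parametrise them by intervals of $\bbZ$. An \emph{axis} of a loxodromic element is an almost geodesic joining its fixed points. The \emph{quasi-fixed set} $Q(A)$ of a subgroup $A$ is the set of vertices moved by at most $c$ by every element of $A$. Here $c=c(\delta)$ is chosen so that $Q(A)\neq\emptyset$ whenever $A$ has bounded orbits, and so that two standard facts hold.
\begin{itemize}
\item[(Q)] If $\gamma$ is an almost geodesic and a subgroup $A$ is contained in $S_r(\gamma(s),\gamma(t))$, then $\gamma(\tau)\in Q(A)$ for $s+r+c\le\tau\le t-r-c$.
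\item[(P)] A non-loxodromic isometry fixing the endpoint of an almost geodesic ray $\gamma$ moves $\gamma(t)$ by at most $c$ for all large $t$.
\end{itemize}
For (Q), take a quasi-centre $o$ of an orbit of $A$. It is moved by $O(\delta)$, and so are the vertices of $[o,\gamma(s)]$ at distance more than $r+2\delta$ from $\gamma(s)$. The same holds for $\gamma(t)$, and thinness of triangles concludes. For (P), the isometry eventually translates $\gamma$ up to an error $O(\delta)$, and a large translation would make it loxodromic.

Let $\cN$ consist of the connected algebraic subgroups of dimension between $1$ and $D$, together with the conjugates of $U$. The \emph{rank} of a member is its dimension in the first case, and $D+1$ in the second. Given an almost geodesic $\gamma$ and a finite interval $I=[s,t]$, we write:
\begin{itemize}
\item $S(I)$ for the set of elements moving every vertex of $\gamma(I)$ by at most $c$;
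\item $\rho(I)$ for the maximal rank of a member of $\cN$ contained in $S(I)$, or $0$ if there is none;
\item $\cN(I)$ for the set of members of rank $\rho(I)$ contained in $S(I)$.
\end{itemize}
Let $R,N$ be the constants of Corollary \ref{cor:check} for $r=c$. The checkpoint stabilisers of $I$ are those of $\gamma(s),\gamma(t)$.

\begin{lem}\label{lem:rank}
There is $\ell_0$ such that the following holds whenever $I=[s,t]$ has length at least $3\ell_0$, with $I^-=[s+\ell_0,t-\ell_0]$. The checkpoint stabilisers of $I$ lie in $S(I^-)$. They are finite if $\rho(I^-)=0$. If $\rho(I^-)=\rho(I)>0$, then $|\cN(I)|\le N^2$.
\end{lem}

\begin{proof}
For $\ell_0$ large, (Q) shows that a subgroup fixing vertices within distance $N+3$ of $\gamma(s)$ and of $\gamma(t)$ lies in $S(I^-)$. This gives the first assertion. It also shows that if $\rho(I^-)\le D$, the checkpoint stabilisers are algebraic of dimension at most $\rho(I^-)$, which gives the second.

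Every member of $\cN(I)$ lies in a checkpoint stabiliser. If $\rho(I)=D+1$, it is determined by any vertex it fixes. If $\rho(I)=\rho(I^-)\le D$, it is the identity component of that stabiliser.
\end{proof}

Fix $n\in\bbN\cup\{\infty\}$. A subgroup is \emph{large} if it has more than $n$ elements (for $n=\infty$, if it is infinite). The key lemma says that if a large subgroup quasi-fixes enough periods of a periodic segment, then some large subgroup is normalised by a power of the translation.

\begin{lem}[periodic segments]\label{lem:per}
There is an integer $K$, and for every $r$ an integer $\sigma_0$, with the following property. Let $\gamma$ be an almost geodesic defined on $[0,K\sigma]$, with $\sigma\ge\sigma_0$. Let $g\in G$ satisfy $d(g\gamma(t),\gamma(t+\sigma))\le r$ for $0\le t\le(K-1)\sigma$. If $S_r(\gamma(0),\gamma(K\sigma))$ contains a large subgroup, then some $g^j$ with $1\le j\le K$ normalises a large subgroup $A$ such that $Q(A)$ meets $\gamma$.
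\end{lem}

\begin{proof}
We choose $K$ at the end, independently of $r$, and then take $\sigma_0\ge3\ell_0+2c+2Kr$. Call a subgroup \emph{$k$-long} if it lies in $S([j\sigma,(j+k)\sigma])$ for some $1\le j\le K-1-k$. Put $I_k=[\sigma,(k+1)\sigma]$. The given large subgroup is $(K-2)$-long by (Q). Subgroups contained in $S(I_k^-)$, in particular the checkpoint stabilisers of $I_k$, are $(k-2)$-long. Moreover:
\begin{itemize}
\item[$(*)$] if $A$ is $l$-long, then $g^{-i}Ag^i\subset S(I_k)$ for $l-k-1$ values of $i\in[1,K]$.
\end{itemize}
Indeed, let $A\subset S([j\sigma,(j+l)\sigma])$ and $j\le i\le j+l-k-2$. Then $g^{-i}Ag^i$ moves $\gamma(0)$ and $\gamma((k+2)\sigma)$ by at most $c+2Kr$, and (Q) applies.

Assume that the conclusion fails. Then the conjugates in $(*)$ are pairwise distinct whenever $A$ is large.

\emph{Step 1: infinite subgroups.} Let $\mu(k)\le D+1$ be the maximal rank of a $k$-long member of $\cN$, or $0$ if there is none. This function is non-increasing. Suppose that $\mu(k-2)=\mu(l)>0$ with $l=k+N^2+2$. By $(*)$, an $l$-long member of this rank has $N^2+1$ distinct conjugates in $S(I_k)$. Then $\rho(I_k)=\rho(I_k^-)=\mu(l)$, which contradicts Lemma \ref{lem:rank}.

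So $\mu$ drops every $N^2+4$ steps until it vanishes. Hence there is $k_1$, depending only on $N$ and $D$, such that the checkpoint stabilisers of $I_k$ are finite for $k\ge k_1$. Then $S(I_{k_1})$ is finite. For $n=\infty$ this contradicts $(*)$ once $K\ge k_1+4$. We now assume that $n$ is finite.

\emph{Step 2: large primes.} Let $p>p_0=\max(n,N^4,J)$ be prime, and let $k\ge k_1$. An elementary abelian $p$-group in $S(I_k)$ has no proper subgroup of index at most $N^4$, so it lies in a checkpoint stabiliser. In each checkpoint stabiliser, the elements of order dividing $p$ form an elementary abelian group of rank at most $4$. The argument of Step 1 thus applies to these groups and their ranks, with the $p$-torsion subgroup in place of the identity component. It gives $k_2\ge k_1$, independent of $p$, such that no subgroup of order $p$ is $k_2$-long.

\emph{Step 3: small primes.} Put $e=(N^4)!\,J!$ and $k_3=k_2+2+N^2(enp_0)^4$. Suppose that a finite cyclic group $\langle\varphi\rangle$ of order greater than $en$ is $k_3$-long. By Step 2, we may replace $\varphi$ by a power of order $m$ with $en<m\le enp_0$.

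Consider the $k_3-k_2-1$ conjugates of $\varphi$ given by $(*)$ for $I_{k_2}$. Their $e$-th powers lie in the abelian normal subgroups of the checkpoint stabilisers. These contain in total at most $N^2m^4$ elements of order dividing $m$. So two of the conjugates of $\varphi^e$ coincide. This is impossible, since $\langle\varphi^e\rangle$ is large.

Consequently the checkpoint stabilisers of $I_{k_3+2}$ have no element of order greater than $en$. Their order is thus at most $J(en)^4$, and $|S(I_{k_3+2})|\le N^4J(en)^4$. By $(*)$, this set contains $K-k_3-5$ distinct conjugates of the given large subgroup. This is absurd for $K$ large in terms of $n,N,J,D$.
\end{proof}

\subsection{The coned-off graphs}

Let $Y=Y_n$ be the graph on the vertices of $Z$ in which two vertices are adjacent if they lie in $Q(A)$ for some large subgroup $A$. It contains the $1$-skeleton of $Z$.

\begin{lem}\label{lem:cone}
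The graph $Y$ is hyperbolic, and there is $\eta$ such that every finite almost geodesic $\gamma$ of $Z$ is at Hausdorff distance at most $\eta$ in $Y$ from a $Y$-geodesic with the same endpoints. If these endpoints are at $Y$-distance at most $m\ge1$, there are $m$ large subgroups such that each vertex of $\gamma$ is moved by at most $c_m$ by one of them, where $c_m$ depends only on $m$ and $\delta$.
\end{lem}

\begin{proof}
Kapovich--Rafi \cite[Corollary 2.4]{KR} prove the first assertion for any graph obtained from a hyperbolic graph by adding edges, provided that the old geodesics between the endpoints of an edge have uniformly bounded diameter in the new graph. This holds by (Q).

A $Y$-path of length at most $m$ gives a geodesic polygon in $Z$. The curve $\gamma$ lies within distance $O(m\delta)$ of its other sides. Each of these sides is moved by at most $3c+4\delta$ by a large subgroup.
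\end{proof}

In particular, for $t_1\le t_2\le t_3$ we have
\begin{equation}\label{eq:rev}
d_Y(\gamma(t_1),\gamma(t_2))+d_Y(\gamma(t_2),\gamma(t_3))\le d_Y(\gamma(t_1),\gamma(t_3))+2\eta.
\end{equation}

\begin{proof}[Proof of Theorem A]
Fix $r$, and let $d_Y(x,y)$ be large. Let $S$ be the set of elements moving $x$ and $y$ by at most $r$ in $Y$. We cover $S$ by a bounded number of cosets of subgroups that are not large. Throughout, ``bounded'' means independently of $x$ and $y$.

\emph{Shifts.} Let $\gamma$ be a $Z$-geodesic from $x$ to $y$, and let $h\in S$. By Lemma \ref{lem:cone}, $h$ moves each vertex of $\gamma$ by a bounded amount in $Y$, and the $Z$-geodesics $[x,hx]$ and $[y,hy]$ have bounded $Y$-diameter. Remove from $\gamma$ initial and final segments of sufficiently large but bounded $Y$-diameter, and let $I=[a,b]$ parametrise the rest.

By thinness of quadrilaterals in $Z$, for $t\in I$ the vertex $h\gamma(t)$ is within $2\delta$ of some $\gamma(t')$. The map $t\mapsto t'$ changes distances by at most $4\delta$, and $a'<b'$ by \eqref{eq:rev}. So there is an integer $s(h)$, the \emph{shift} of $h$, such that
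\[d\big(h\gamma(t),\gamma(t+s(h))\big)\le c',\qquad d_Y\big(\gamma(t),\gamma(t+s(h))\big)\le r_1\qquad(t\in I).\]
Here $c'$ depends only on $\delta$, and $r_1$ is a bounded integer.

The elements with a given shift lie in a left translate of $S_{2c'}(\gamma(a),\gamma(b))$. By Corollary \ref{cor:check}, this set is covered by boundedly many cosets of groups $G_{x'}\cap G_{y'}$, with $x'$ close to $\gamma(a)$ and $y'$ close to $\gamma(b)$. These groups are not large, because $x'$ and $y'$ are not adjacent in $Y$. It remains to bound the number of shifts.

\emph{Counting shifts.} Choose $t_0\in I$ with $\gamma(t_0)$ roughly midway between $x$ and $y$ in $Y$. The vertices $\gamma(t_0+s(h))$ lie on a subsegment whose endpoints are at $Y$-distance at most $m=2r_1$. So each of them is moved by at most $c_m$ by one of $m$ large subgroups. Let $K,\sigma_0$ be given by Lemma \ref{lem:per} for the constant $\max(2c',3c_m+4\delta)$, with $\sigma_0>8Kc'+4c$.

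Suppose that there are more than $m(K+1)\sigma_0$ shifts. Then a single large subgroup serves for shifts $s_0<\dots<s_K$ whose gaps are at least $\sigma_0$. Let $\sigma=s_{i+1}-s_i$ be the smallest gap. Choose $h,h'\in S$ with shifts $s_i,s_{i+1}$, and put $g=h'h^{-1}$. For $t$ in $I'=I+s_i$ we have
\[d\big(g\gamma(t),\gamma(t+\sigma)\big)\le2c',\qquad d_Y\big(\gamma(t),\gamma(t+\sigma)\big)\le2r_1.\]
The interval $[t_0+s_0,t_0+s_0+K\sigma]$ lies in $[t_0+s_0,t_0+s_K]$, which lies in $I'$ by \eqref{eq:rev}. Lemma \ref{lem:per} gives a large subgroup $A$ normalised by some $g^j$, $1\le j\le K$, and a parameter $t_1$ in that interval with $\gamma(t_1)\in Q(A)$.

Let $t_2\in I'$ be maximal with $\gamma(t_2)\in Q(A)$. If $t_2+K\sigma\in I'$, then $\gamma(t_2+j\sigma)$ is within $2Kc'$ of $g^j\gamma(t_2)\in Q(A)$, and (Q) contradicts the maximality of $t_2$. So $t_2$ is within $K\sigma$ of the end of $I'$, and $d_Y(\gamma(t_2),\gamma(b))$ is bounded. But $d_Y(\gamma(t_1),\gamma(t_2))\le1$, and $d_Y(\gamma(t_0),\gamma(t_1))$ is bounded. Thus $d_Y(\gamma(t_0),y)$ is bounded, which is false when $d_Y(x,y)$ is large.
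\end{proof}

\subsection{Subgroups without loxodromic elements}

\begin{lem}\label{lem:lox}
An element $g$ which is loxodromic on $Z$ is loxodromic on $Y_n$ if and only if no positive power of $g$ normalises a large subgroup with bounded orbits in $Z$.
\end{lem}

\begin{proof}
If a power of $g$ normalises such a subgroup $A$, it preserves $Q(A)$, which has $Y_n$-diameter at most $1$.

Conversely, let $\gamma$ be an axis of $g$ and let $z\in\gamma$. By \eqref{eq:rev}, the Gromov product of $g^{-i}z$ and $g^iz$ at $z$ in $Y_n$ is bounded independently of $i$. So if $g$ is not loxodromic on $Y_n$, then $\gamma$ is bounded in $Y_n$. By Lemma \ref{lem:cone}, there is then $r$ such that $S_r(\gamma(s),\gamma(t))$ contains a large subgroup for suitable $s,t$ with $t-s$ arbitrarily large. High powers of $g$ translate $\gamma$ by arbitrarily large amounts, up to an error depending only on $\delta$. Lemma \ref{lem:per} applies to such a power.
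\end{proof}

\begin{prop}\label{prop:sub}
Let $H\le G$ have unbounded orbits in $Z$ and contain no element loxodromic on $Y_\infty$. Then $H$ is a torsion group, or a finite index subgroup of $H$ normalises a member of $\cN$.
\end{prop}

\begin{proof}
\emph{Case 1: no element of $H$ is loxodromic on $Z$.} Then $H$ fixes a point $\xi\in\partial Z$. Let $\gamma$ be an almost geodesic ray towards $\xi$. The integer $\rho([s,t])$ is non-increasing in $t$ and non-decreasing in $s$. Put $\rho=\lim_s\lim_t\rho([s,t])$. For $s$ large, and $t$ large in terms of $s$, the interval $I=[s,t]$ satisfies $\rho(I^-)=\rho(I)=\rho$.

If $\rho=0$, Lemma \ref{lem:rank} shows that $S(I)$ is covered by $N^4$ cosets of finite groups. Given $h\in H$, by (P) we can choose $I$ so that $S(I)$ contains $1,h,\dots,h^{N^4}$. Two of these lie in the same coset, so $h$ has finite order.

If $\rho>0$, the sets $\cN([s,t])$ are non-empty and have at most $N^2$ elements. They decrease with $t$, and their limits increase with $s$. So the members of $\cN$ of maximal rank among those whose quasi-fixed set contains a tail of $\gamma$ form a non-empty finite set. By (Q) this set depends only on $\xi$, so $H$ permutes it.

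\emph{Case 2: $H$ contains elements loxodromic on $Z$.} Let $g$ be one, with axis $\gamma$. By Lemma \ref{lem:lox} and (Q), the quasi-fixed set of some infinite subgroup contains $\gamma$. By Lemma \ref{lem:rank}, the minimum $\rho(g)$ of the integers $\rho(I)$ is therefore positive. By the same lemma, the sets $\cN(I)$ stabilise, as $I$ grows, to a non-empty finite set $\cN(g)$. It consists of the members of maximal rank among those whose quasi-fixed set contains $\gamma$, and by (Q) it does not depend on the axis.

Conjugating by powers of $g$ and using (Q), we obtain the following. Given $r$, a member of $\cN$ of rank at least $\rho(g)$ belongs to $\cN(g)$ as soon as it moves two sufficiently distant vertices of $\gamma$ by at most $r$.

Choose $g$ with $\rho(g)$ minimal. Let $h\in H$ and $g'=hgh^{-1}$. There are loxodromic elements $f\in H$ whose axes stay uniformly close to arbitrarily long segments of the axes of both $g$ and $g'$. Indeed, take $f=g$ if these axes share an endpoint, and $f=g^ig'^i$ with $i$ large otherwise. Since $\rho(f)\ge\rho(g)=\rho(g')$, for suitable $f$ we get $\cN(f)\subset\cN(g)\cap\cN(g')$. So the finite set $\cN(g)$ meets each of its $H$-conjugates. By Neumann's lemma, one of its members is normalised by a finite index subgroup of $H$.
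\end{proof}

\section{Application: the tame automorphism groups of $\SL_2(\bbC)$ and $\bbC^3$}

Let $V$ be $\SL_2(\bbC)$ or $\bbC^3$. We view automorphisms of $V$ as automorphisms of $\cO=\bbC[V]$, written by listing the images of the $x_i$. The group $G=\Tame(V)$ is generated by two subgroups $L$ and $U$, where $P$ ranges over $\fb=\bbC[x_1,x_2]$:
\[
\begin{array}{lll}
V=\SL_2: & L=\mathrm O_4(\bbC), & U=\{(x_1,x_2,x_3+x_1P,x_4+x_2P)\},\\[2pt]
V=\bbC^3: & L=\GL_3(\bbC)\ltimes\bbC^3,\quad & U=\{(x_1,x_2,x_3+P)\}.
\end{array}
\]
Let $U_0\le U\cap L$ correspond to constant $P$. The ring of invariants of every non-trivial element of $U$ is $\fb$. The locally nilpotent derivations vanishing on $\fb$ form a free $\fb$-module of rank one. Their exponentials form $U$, and those of the generators form $U_0\smallsetminus\{1\}$. Hence $E$ is the normaliser of $U$, and it normalises $U_0$.

\subsection{The blown-up complex}

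Let $v_0\subset w_0\subset u_0$ be the subspaces of $\cO$ spanned by $x_1$, by $x_1,x_2$, and by all the $x_i$, together with the constants when $V=\bbC^3$. Let $X$ be the simplicial complex whose triangles are the $G$-translates of this flag. We have $G_{u_0}=L$. For $\bbC^3$, this is the complex of \cite{LP1}. For $\SL_2$, it is the square complex of \cite{BFL}, with each square cut along the diagonal joining its vertices of types $1$ and $3$.

\begin{thm}[\cite{BFL,LP1,LP2}]\label{thm:input}
The complex $X$ is contractible and satisfies a linear isoperimetric inequality. Every finite subgroup of $G$ is conjugate into $L$.
\end{thm}

For $\SL_2$ this follows from \cite[Theorems A and B]{BFL}, since a hyperbolic CAT(0) square complex satisfies a linear isoperimetric inequality. For $\bbC^3$, contractibility is \cite[Theorem A]{LP1}, the inequality is proved in \cite[Section 6]{LP1}, and the last assertion is the main application of \cite{LP2}.

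\begin{lem}\label{lem:B}
The stabiliser $B$ of $v_0$ and $\fb$ in $\Aut(V)$ is a closed solvable subgroup contained in $G$. For $V=\SL_2$ we have $G_{w_0}=U\rtimes\GL_2(\bbC)$, with $\GL_2(\bbC)\le L$.
\end{lem}

\begin{proof}
For $\bbC^3$, the group $B$ is the triangular group. For $\SL_2$, the map $(x_1,x_2)$ is a torsor over $\bbC^2\smallsetminus\{0\}$ under the additive group. An automorphism fixing $x_1,x_2$ acts on the fibres by affine maps. Their linear part is a unit on the base, hence a constant. If this constant were not $1$, the fixed points would form a section, that is, polynomials $y_3,y_4\in\fb$ with $x_1y_4-x_2y_3=1$. This is absurd, so the automorphism lies in $U$.

An automorphism preserving $\fb$ induces an automorphism of $\bbC^2$ fixing the origin. The linear ones lift to $L$. The triangular ones lift to products of diagonal maps and maps $(x_1,x_2+x_1q(x_1),x_3,x_4+x_3q(x_1))$. Both assertions follow.
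\end{proof}

Let $\kk=\bbC(x_1)$, so that $\kk\cO=\kk[x_2,x_3]$. Consider the bipartite graph whose vertices are the algebras $\kk[f]$ and the spaces $\kk+\kk f+\kk f'$, where $\kk[f,f']=\kk[x_2,x_3]$. Its edges join $\kk[f]$ to $\kk+\kk f+\kk f'$. By the Jung--van der Kulk theorem it is a tree, and $G_{v_0}$ acts on it. As in \cite[Section 3]{LP1}, there is a $G_{v_0}$-equivariant simplicial map from the link of $v_0$ to this tree, given by
\[w_0\mapsto t_0=\kk[x_2],\qquad u_0\mapsto a_0=\kk+\kk x_2+\kk x_3.\]
The link is connected. Indeed, $X$ is simply connected, and $X\smallsetminus\{v_0\}$ is connected because $G_{u_0}$ and $G_{w_0}$ generate $G$. So the image of the link is a subtree $T_{v_0}$. Translating, we obtain a tree $T_v$ for each $v\in Gv_0$.

Let $Z$ be obtained from $X$ by replacing each $v\in Gv_0$ with $T_v$. An edge from $v$ to $z$ becomes an edge from the image of $z$ in $T_v$ to $z$. Each triangle becomes a translate of the square $(t_0,w_0,u_0,a_0)$. We speak of vertices of types $t,w,u,a$. The action preserves types, hence an orientation of the squares. Since $\kk[x_2]\cap\cO=\fb$, we have
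\[G_{u_0}=L,\qquad G_{w_0}\le E,\qquad G_{t_0}=B\le E,\qquad G_{a_0}=M.\]

Collapsing the trees $T_v$ gives a map $Z\to X$ which is a homotopy equivalence on $1$-skeleta and a bijection on $2$-cells. So $Z$ is contractible, and
\begin{equation}\label{eq:area}
\text{a loop in $Z$ with $\ell$ edges outside the trees $T_v$ has area at most $C\ell$.}
\end{equation}

The next computation is a variant of Lamy's description of stabilisers of paths in the tree of $\Aut(\bbC^2)$ \cite{La}.

\begin{lem}\label{lem:stab}
Let $\Pi$ be an embedded path in $Z$ containing a vertex of type $u$, or a vertex of type $a$ at least three steps from both of its ends. Then its pointwise stabiliser $G_\Pi$ is algebraic of dimension at most $12$.
\end{lem}

\begin{proof}
Stabilisers of vertices are stabilisers of subspaces of $\cO$, so they are defined by closed conditions. This settles the first case, since $\dim L\le12$.

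Otherwise, we may assume that $\Pi$ has no vertex of type $u$ and contains a subpath $t,a,t'$ of $T_{v_0}$, followed by two more vertices on each side. Choose $f$ so that $x_1$ and $f$ define a vertex of type $w$ adjacent to $t$, namely the next vertex of $\Pi$ if that vertex has type $w$. Choose $f'$ likewise for $t'$. Then $a=\kk+\kk f+\kk f'$. An element $\varphi\in G_\Pi$ preserves $t\cap\cO=\bbC[x_1,f]$ and $t'\cap\cO=\bbC[x_1,f']$. So
\[\varphi(f)\in\lambda f+\bbC[x_1],\qquad\varphi(f')\in\lambda'f'+\bbC[x_1],\qquad\lambda,\lambda'\in\bbC^*.\]

If the vertex after $t$ has type $w$, put $\tilde f=f$. Then $\varphi(\tilde f)\in\lambda\tilde f+\bbC+\bbC x_1$.

If it has type $a$, the following vertex is $\kk[f'+p]$, with $p\in\kk[f]$ of degree $m\ge2$. Choose $\tilde f\in f+\kk$ so that $p=p_m\tilde f^m+(\text{terms of degree}\le m-2)$. We have $\varphi(f'+p)\in\lambda'(f'+p)+\kk$. Comparing the coefficients of $\tilde f^{m-1}$ and $\tilde f^m$ gives
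\begin{equation}\label{eq:diag}
\varphi(\tilde f)=\lambda\tilde f,\qquad\varphi(p_m)\lambda^m=\lambda'p_m.
\end{equation}

Define $\tilde f'$ in the same way. Then $G_\Pi$ acts by affine maps in the birational coordinates $x_1,\tilde f,\tilde f'$, so it has bounded degree. It is closed in $G_t$, which is closed in $\Aut(V)$ by Lemma \ref{lem:B}. It is thus algebraic, and embeds in the affine group of $\bbC^3$.
\end{proof}

\begin{prop}
The action of $G$ on $Z$ has almost algebraic stabilisers.
\end{prop}

\begin{proof}
The group $U_0$ fixes the base square, so edge stabilisers are infinite. Finite subgroups embed in $\GL_4(\bbC)$ by Theorem \ref{thm:input}.

The stabilisers of $w_0$ and $t_0$ contain and normalise $U$. So we can assign equivariantly to each vertex $z$ of type $w$ or $t$ a conjugate $U_z$ of $U$ fixing $z$. Adjacent vertices of these types receive the same conjugate. As $U$ fixes neither $u_0$ nor $a_0$, the group $U_z$ fixes no neighbour of $z$ of type $u$ or $a$. The fixed set of $U_z$ is connected by Lemma \ref{lem:path}, so it consists of vertices $z'$ with $U_{z'}=U_z$. Thus each vertex is fixed by at most one conjugate of $U$.

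Let $d(x,y)\ge6$, and let $\Pi$ be the path of Lemma \ref{lem:path}. If Lemma \ref{lem:stab} applies, then $G_x\cap G_y$ is a finite extension of $G_\Pi$, and so is algebraic of dimension at most $12$. Otherwise, all vertices at least three steps from the ends of $\Pi$ have type $w$ or $t$. They are then fixed by the same conjugate of $U$.
\end{proof}

Theorem A therefore applies to $Z$. Let $M_0$ be the group of elements of $M$ that fix $x_1$ and translate $x_2,x_3$ by elements of $\kk$. It is abelian, normal in $M$, and contains $U_0$.

\begin{lem}\label{lem:alg}
\begin{itemize}
\item[$1)$] Every connected algebraic subgroup of $G$ fixes a vertex of $Z$.
\item[$2)$] If an algebraic subgroup $A$ fixes a vertex of the base square, then $\langle A,U_0\rangle$ is algebraic.
\item[$3)$] An element which normalises a non-trivial connected algebraic subgroup, or fixes a vertex of $Z$, normalises an uncountable abelian subgroup.
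\item[$4)$] An element with a positive power normalising an uncountable abelian subgroup is not generalised loxodromic.
\end{itemize}
\end{lem}

\begin{proof}
$1)$ Let $W_k$ be the set of products of $k$ elements of $L\cup U$ of degree at most $k$. These sets are constructible and cover $G$, and each $W_ku_0$ is bounded in $Z$. Let $A$ be connected and algebraic. As $\bbC$ is uncountable, some $W_k\cap A$ contains a dense open subset of $A$, so $A\subset W_k^2$. Now apply Proposition \ref{prop:fixed}.

$2)$ If $A$ fixes $u_0$, both groups lie in $L$. If it fixes $w_0$ or $t_0$, it normalises $U_0$. If it fixes $a_0$, the $A$-conjugates of $U_0$ are lines of bounded degree in $M_0$. They generate a finite-dimensional vector group normalised by $A$.

$3)$ An automorphism of a connected linear algebraic group preserves a Borel subgroup \cite[Theorem 7.2]{St}, hence the last non-trivial term of its derived series. For vertex stabilisers, note that $L$, $E$ and $M$ normalise $L^\circ$, $U$ and $M_0$ respectively.

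$4)$ Such a power lies in an uncountable solvable group. By \cite[Theorem 1.1]{Os}, a group acting acylindrically on a hyperbolic space has bounded orbits, is virtually cyclic and contains a loxodromic element, or has independent loxodromic elements. The last case is impossible for a solvable group.
\end{proof}

\subsection{Acylindrical actions}

We first construct generalised loxodromic elements that fix a vertex of $X$.

\begin{lem}\label{lem:ex}
For every $m\ge1$, some generalised loxodromic element of $G_{v_0}$ centralises a cyclic group of order $m$.
\end{lem}

\begin{proof}
Put $q=x_1^m+x_1^{2m}$. Let $\varepsilon\in U$ send $x_3$ to $x_3+qx_2^2$, and let $\varepsilon'$ be its conjugate by the exchange of $x_2$ and $x_3$. Both commute with the diagonal maps that fix $x_2,x_3$ and multiply $x_1$ by an $m$-th root of unity.

The element $\varepsilon$ fixes $\kk[x_2]$, the element $\varepsilon'$ fixes $\kk[x_3]$, and neither fixes $a_0$. So $g=\varepsilon\varepsilon'$ translates a line $\gamma$ of $T_{v_0}$. This line contains the path $\Pi$ of length six, centred at $a_0$, from $\kk[x_2-qx_3^2]$ to $\kk[x_3+qx_2^2]$. By \eqref{eq:diag}, an element $\varphi\in G_\Pi$ satisfies
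\[\varphi(x_2)=\lambda x_2,\quad\varphi(x_3)=\lambda'x_3,\quad\varphi(q)\lambda^2=\lambda'q,\quad\varphi(q)\lambda'^2=\lambda q.\]
The affine map induced on $x_1$ permutes the $m+1\ge2$ roots of $q$. This leaves finitely many possibilities for it, and then for $\lambda,\lambda'$. So $G_\Pi$ is finite.

Each square contains exactly one tree edge. By \eqref{eq:area}, a path of length $\ell$ in $Z$ can only join vertices of $\gamma$ at distance at most $(C+1)\ell$ along $\gamma$. So $g$ is loxodromic on $Z$.

Let $\gamma'$ be a long segment of $\gamma$ centred at $a_0$, and let $h$ move its endpoints by at most $r$. By \eqref{eq:area} again, all but at most $2(C+1)r$ edges of $h\gamma'$ lie in $\gamma'$. Both segments then lie in $T_{v_0}$, so their intersection is connected. If $\gamma'$ is long enough in terms of $r$, we get $h\Pi\subset\gamma'$. There are finitely many such $h$, so $g$ is WPD.
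\end{proof}

\begin{proof}[Proof of Theorem D]
By Theorem A, the actions on the graphs $Y_n$, $n\in\bbN$, are acylindrical. They are cobounded since there are four orbits of vertices.

Let $G$ act acylindrically on a hyperbolic space $S$. By Lemma \ref{lem:alg} and \cite[Theorem 1.1]{Os}, the vertex stabilisers of $Z$ have bounded orbits in $S$. So there are a coarsely equivariant Lipschitz map $\psi$ from the vertices of $Z$ to $S$ and a constant $r$ such that $G_z$ moves $\psi(z)$ by at most $r$, for every $z$.

Let $x,y$ be adjacent in $Y_n$, with $d(x,y)\ge R$. Corollary \ref{cor:check} gives $x',y'$ within distance $N$ of $x,y$ with $|G_{x'}\cap G_{y'}|>n/N^4$. For $n$ large, acylindricity bounds the distance from $\psi(x')$ to $\psi(y')$. Thus $\psi$ is Lipschitz on $Y_n$, which proves the first assertion.

In particular, a generalised loxodromic element $g$ is loxodromic on some $Y_n$, hence on $Y_\infty$ and on $Z$. By Lemma \ref{lem:lox}, no positive power of $g$ normalises an infinite subgroup with bounded orbits in $Z$. By the same lemma, $g$ is loxodromic on $Y_n$ exactly when no positive power of $g$ normalises a finite subgroup of order greater than $n$. This gives the second assertion.

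With Lemma \ref{lem:ex}, it shows that there is no universal acylindrical action. A largest one would dominate every $Y_n$, and so would be universal.
\end{proof}

\begin{proof}[Proof of Theorem B]
We show that $\cA$ is equivariantly quasi-isometric to $Y_\infty$. For a vertex $z$, let $\cA_z$ be the set of infinite algebraic subgroups of $G_z$. It has diameter at most $4$ by Lemma \ref{lem:alg}. The sets of two adjacent vertices of $Z$ share a conjugate of $U_0$.

Let $x,y$ be adjacent in $Y_\infty$ and far apart in $Z$. Corollary \ref{cor:check} gives an infinite checkpoint stabiliser. By Definition \ref{def:aa}, some infinite algebraic subgroup then fixes vertices within distance $N+3$ of $x$ and of $y$. So $z\mapsto\cA_z$ is coarsely Lipschitz on $Y_\infty$.

Conversely, for a vertex $A$ of $\cA$, the set $\Fix(A^\circ)$ is non-empty by Lemma \ref{lem:alg}, and has $Y_\infty$-diameter at most $1$. These sets are nested for adjacent vertices of $\cA$. The two assignments are equivariant and coarsely inverse to each other.

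By Theorem A, $\cA$ is thus connected and hyperbolic, and the action is acylindrical modulo finite subgroups. Its loxodromic elements are therefore WPD, hence generalised loxodromic. The converse was shown in the proof of Theorem D, and Lemma \ref{lem:ex} shows that $\cA$ is unbounded.

Finally, finitely generated subgroups of $\Aut(V)$ are virtually torsion-free by Bass--Lubotzky \cite{BL}. Such a subgroup meets the cosets of finite subgroups in sets of bounded size, so it acts acylindrically.
\end{proof}

\subsection{Subgroups}

\begin{proof}[Proof of Theorem C]
In case $1)$, $H$ is virtually cyclic or acylindrically hyperbolic by \cite[Theorem 1.1]{Os}. The two cases are exclusive by Lemma \ref{lem:alg}.

Suppose that $H$ has no generalised loxodromic element. If its orbits in $Z$ are bounded, Proposition \ref{prop:fixed} gives a finite index subgroup conjugate into $L$, $E$ or $M$. Recall that $L$ normalises $L^\circ$ and $E$ normalises $U_0$. If the orbits are unbounded, Proposition \ref{prop:sub} applies. Torsion subgroups are locally finite by \cite{BL}, and the normaliser of $U$ is $E$. So case $2)$ holds in every event. The characterisation of elements follows from Lemma \ref{lem:alg} and the case $H=\langle g\rangle$.

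Now let $V=\SL_2$. The groups in the final list clearly satisfy $2)$. For the converse, it remains to treat a subgroup $H$ which has unbounded orbits in $Z$ and normalises a non-trivial connected algebraic subgroup $A$. The set $\Fix(A)$ is non-empty and $H$-invariant, hence unbounded. It is connected by Lemma \ref{lem:path}.

\emph{The group $A$ is solvable.} This is clear if $A$ fixes a vertex of type $t$. It is also clear if $A$ fixes an edge of type $ua$, since it then stabilises an isotropic line in a conjugate of $\mathrm O_4(\bbC)$. Otherwise all fixed edges have type $uw$. After conjugation, $A$ fixes $u_0$, $w_0$ and the image of $u_0$ under an element of $U$ with $P$ non-constant. Then $A\le U_0\rtimes\GL_2(\bbC)$, and its image in $\GL_2(\bbC)$ preserves the line spanned by $P$ modulo constants. This image cannot contain $\SL_2(\bbC)$, so it is solvable.

\emph{Suppose that $A$ is a torus.} It fixes an edge, hence a vertex of type $u$, $w$ or $t$. By the description of their stabilisers, it is conjugate into the diagonal torus. If $\dim A=1$, a subgroup of index at most $2$ in $H$ centralises $A$. If $\dim A=2$, exactly two one-dimensional subtori of $A$ occur as stabilisers of points of $\SL_2$. The group $H$ permutes them, and we are back in the previous case.

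\emph{Suppose that $A$ is not a torus.} Replace it by its unipotent radical. If $A$ acts trivially on some plane $w\in Gw_0$, then $A\le U_w$. Its ring of invariants is then a translate of $\fb$, and $H$ is conjugate into $E$.

Assume that there is no such plane. Then $A$ preserves exactly one line $v(w)$ in each fixed vertex $w$ of type $w$. In a fixed vertex $u$ of type $u$, the isotropic lines form a quadric $\mathbb P^1\times\mathbb P^1$. The action on each factor is non-trivial, as otherwise $A$ would fix an isotropic plane pointwise. So $A$ preserves exactly one isotropic line $v(u)$. For a fixed vertex $z\in T_v$, put $v(z)=v$.

Adjacent fixed vertices receive the same line. So this line is a constant $v$, and $\Fix(A)$ lies within distance $1$ of $\Fix(A)\cap T_v$. By \eqref{eq:diag}, the stabiliser of a path of length six in $T_v$ with ends of type $t$ acts diagonally in suitable birational coordinates. It therefore contains no non-trivial unipotent group. Hence $\Fix(A)$ is bounded, a contradiction.
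\end{proof}

\end{document}
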